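\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{mathrsfs,amsmath,amsthm,amssymb,parskip,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\P{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\sP}{\mathscr P}
\newcommand{\sW}{\mathscr W}
\newcommand{\oa}{\overline a}
\newcommand{\rk}{\operatorname{rk}}

\title{The speed of an infection in a heterogeneous moving population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
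\maketitle

\begin{abstract}
An infection spreads through a Poisson system of random walks of density $\mu$ on $\Z^d$, in which susceptible particles jump at rate $D_S$ and infected particles at rate $D_I$. Dauvergne and Sly proved that the infected region contains a ball growing at some positive speed. We show that, whatever the value of $D_S$, this speed is at least $c_dD_I\phi_d(\mu)$ for an explicit function $\phi_d$. This is the correct order for all parameters in dimension one, and in every dimension when $D_S\le(1+\mu)D_I$. The same bound governs the spread between any two sites, up to a polylogarithmic error. The proof follows the distance from the infection to a fixed target and controls delays with the Hardy--Littlewood maximal inequality.
\end{abstract}

\section{Introduction}

We study the SI process on $\Z^d$. At time $0$ each site holds an independent Poisson number of {\bf susceptible} particles with mean $\mu$, and one {\bf infected} particle is added at the origin. Particles move as continuous-time simple random walks, with total jump rate $D_S$ while susceptible and $D_I$ once infected. A susceptible particle becomes infected as soon as it shares a site with an infected one. We write ${\bf S}_t$ for the set of susceptible particles at time $t$, $\oa(t)$ for the position of particle $a$, and $|\cdot|$ for the Euclidean norm.

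Dauvergne and Sly \cite{DS21} proved that for all $\mu,D_I,D_S>0$ there is $\gamma=\gamma(\mu,D_I,D_S,d)>0$ such that almost surely
\begin{equation}\label{E:DS}
\inf_{a\in{\bf S}_t}|\oa(t)|\ge\gamma t\qquad\text{for all large }t.
\end{equation}
Their $\gamma$ is not explicit. For $d\ge2$ their blocks must have side length doubly exponential in $D_S/D_I$, so the value they obtain tends to $0$ as $D_S\to\infty$. Our main theorem gives an explicit $\gamma$ which does not depend on $D_S$. Set
\[
\chi_d(\mu)=\begin{cases}\mu,&d=1,\\ \sqrt{\mu/\log(2+1/\mu)},&d=2,\\ \sqrt\mu,&d\ge3,\end{cases}
\qquad\qquad \phi_d(\mu)=\mu+\chi_d(\mu).
\]

\begin{theorem}\label{T:main}
For every $d\ge1$ there is $c_d>0$ such that for all $\mu,D_I,D_S>0$, almost surely
\[
\inf_{a\in{\bf S}_t}|\oa(t)|\ge c_d\,D_I\,\phi_d(\mu)\,t\qquad\text{for all large }t.
\]
\end{theorem}

To see that this is optimal we sharpen the linear upper bound of Kesten and Sidoravicius \cite{KS05}. Let $R_t$ be the largest distance from the origin reached by an infected particle up to time $t$.

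\begin{theorem}\label{T:upper}
For every $d\ge1$ there is $C_d<\infty$ such that for all $\mu,D_I,D_S>0$, almost surely
\[
\limsup_{t\to\infty}\frac{R_t}t\le
\begin{cases}C_dD_I\mu,&d=1,\\ C_dD_I\big[\mu+\chi_d\big(\mu(1+D_S/D_I)\big)\big],&d\ge2.\end{cases}
\]
\end{theorem}

\begin{corollary}\label{C:sharp}
Let $\gamma^*$ be the supremum of the $\gamma$ for which \eqref{E:DS} holds almost surely. If $d=1$, or if $D_S\le(1+\mu)D_I$, then $\gamma^*$ and $\limsup R_t/t$ both lie between two constant multiples of $D_I\phi_d(\mu)$, with positive constants depending only on $d$. In particular $\inf_{D_S>0}\gamma^*$ has order $D_I\phi_d(\mu)$ for all $d,\mu,D_I$.
\end{corollary}

We deduce Theorem \ref{T:main} from a stronger statement, in which the origin plays no special role. Let $\tau(x)$ be the first time that an infected particle visits $x$. Let $\tau^+(x)$ be the supremum of $\tau(x)$ and all times at which a susceptible particle is at $x$.

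\begin{theorem}\label{T:local}
For every $d\ge1$ there is $C_d<\infty$ such that for all $\mu,D_I,D_S>0$, almost surely, for all large $n$ and all sites with $|x|,|y|\le n$,
\[
\tau^+(x)\le\tau(y)+\frac{C_d|x-y|}{D_I\phi_d(\mu)}+(\log n)^{C_d}.
\]
\end{theorem}

Taking $y=x$ shows that the front is thin: the last susceptible particle leaves a site within polylogarithmic time of the first infected visit.

\begin{remark}
We do not prove a shape theorem. Also, when $d\ge2$ and $D_S/D_I$ is much larger than $1+\mu$, our two bounds do not match. See Section \ref{SS:future}.
\end{remark}

\subsection{Proof Sketch}

Take $D_I=1$ and $D_S=D$. Fix a target site $z$ and follow the radius of the largest ball around $z$ that the infection has not yet entered. This reduces the problem to a one-dimensional one in every dimension, and no percolation argument is needed.

Suppose the radius has been shrinking at speed at least of order $1/L$, and consider the infected particle that has just set a new record. For $D\le1$ it meets about $\mu\psi(L)$ fresh particles in time $L^2$, where $\psi(L)$ is the typical range of a walk run for time $L^2$. For large $D$ the susceptible particles are depleted in a layer of width $DL$ ahead of the front, so their density near the front may drop by a factor of $D$. However, they also arrive $D$ times as often. The two effects cancel, which is why $D$ disappears from Theorem \ref{T:main}.

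These particles may be caught by some other infected particle first, possibly far away along the boundary of the ball. This does no harm, since they are still infected at nearly the record distance from $z$. If $\mu\psi(L)$ is large, one of them is then likely to move a further distance $L$ towards $z$. The equation $\mu\psi(L)=1$ gives the speed $1/L\asymp\chi_d(\mu)$ for $\mu\le1$. At high density a variant of the argument with single jumps gives speed $\mu$.

A delay weakens the hypothesis of this argument, so delays can cause further delays. We encode the time per unit distance by a function $f$. Apart from rare failures, $f$ is at most a constant of order $1/\phi_d(\mu)$ plus a small multiple of its own maximal function. The maximal inequality in $L^2$ then bounds the averages of $f$.

\subsection{Prior work}

For $D_S=D_I$, Kesten and Sidoravicius proved linear growth \cite{KS05} and a shape theorem \cite{KS08}, and B\'erard and Ram\'irez \cite{BR16} proved a central limit theorem in dimension one. The case $D_S=0$ is the frog model, where shape theorems were proved in \cite{AMP02,RS04}. Fukushima and Kubota \cite{FK26} study the rate at which its time constant diverges at low density. These two cases are monotone, while the general model is not.

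The closest work is \cite{DS21}, which for $d\ge2$ couples a block construction to the competition process of Sidoravicius and Stauffer \cite{SS19}. The same framework is used in \cite{DS22} for a model with recovery. We borrow three ideas from \cite{DS21}. The first is to regard the susceptible particles as a Poisson process of paths and to use those paths which have always stayed ahead of the front; this also appears in \cite{BR16,Sly21}. The second is to advance by steps of random scale, as in their treatment of $d=1$. The third is the intersection estimate in Section \ref{SS:behind}. The count of infection chains in Section \ref{SS:chains} refines the one in \cite{KS05}. The reduction to the distance from a target, the estimates uniform in $D_S$, and the use of the maximal inequality appear to be new for this model.

In the physics literature the one-dimensional speed is expected to be proportional to $\mu D_I$ for every $D_S$; see \cite[Section 2.6.2]{Pan04}. Corollary \ref{C:sharp} confirms this up to absolute constants.

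\subsection{Future work}\label{SS:future}

The main open problem is the shape theorem for $d\ge2$ and $D_S\ne D_I$. Theorem \ref{T:local} supplies compactness. Almost surely the functions $x\mapsto\tau(\lfloor nx\rfloor)/n$ have locally uniform subsequential limits, each limit is Lipschitz, and $\tau^+$ has the same limits. What is missing is uniqueness of the limit.

For $d\ge2$, fixed $\mu,D_I$ and $D_S\to\infty$, we place the speed between a constant and a constant times $\sqrt{D_S}$. Flat fronts are predicted to be unstable in this regime \cite{KL98}. We expect the true order to involve an exponent similar to those of diffusion limited aggregation.

\subsection{Outline of the paper}

Section \ref{S:setup} constructs the process and collects the tools. Section \ref{S:steps} bounds the time taken by one step towards the target. Section \ref{S:linear} combines the steps and proves Theorems \ref{T:main} and \ref{T:local}. Section \ref{S:upper} proves Theorem \ref{T:upper} without using Sections \ref{S:steps} and \ref{S:linear}, and then deduces Corollary \ref{C:sharp}. One lemma about Poisson processes is postponed to Section \ref{S:explore}.

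After a change of time we may assume $D_I=1$, and we write $D=D_S$ and $\phi=\phi_d(\mu)$. Constants $c,C>0$ depend only on $d$ and may change from line to line. The meaning of ``large $n$'' may also depend on $\mu$ and $D$. The closed ball in $\Z^d$ is denoted $\B(x,r)$.

\section{The distance to a target}\label{S:setup}

\subsection{Constructing the process}

Let $\sW$ be the sum over $x\in\Z^d$ of the laws of two-sided rate-$D$ walks with $w(0)=x$. This measure is invariant under time shifts and time reversal. Given $w(t)$, the past and future of $w$ are independent walks. Let $\sP$ be a Poisson process of triples $a=(w,Z,U)$ with intensity
\[
\nu=\mu\sW\otimes(\text{law of a rate-$1$ walk from }0)\otimes(\text{uniform law on }[0,1]).
\]
The particle $a$ follows $w$ until its infection time $\iota$, and is at $w(\iota)+Z(t-\iota)$ for $t\ge\iota$. The mark $U$ only breaks ties. The initial infected particle follows an independent rate-$1$ walk. Almost surely only finitely many particles are infected in any bounded time interval \cite{KS05}.

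Let $\cI_t$ be the set of sites occupied by infected particles at time $t$. For any path $w$, whether or not it belongs to a particle, put
\[
\iota(w)=\inf\{t\ge0:w(t)\in\cI_t\}.
\]
We will use the following observation several times.
\begin{equation}\label{E:add}
\text{Adding $(w,Z,U)$ to $\sP$ does not change $(\cI_t)_{t\le\iota(w)}$.}
\end{equation}
Given a measurable set $G$ of pairs $(x,Z)$, define the random sets
\[
H_t=\{(w,Z,U):\iota(w)\le t,\ (w(\iota(w)),Z)\in G\},\qquad H=\bigcup_{t\ge0}H_t.
\]
The next lemma says that $H_t$ is unlikely to be large and contain no particle. It is proved in Section \ref{S:explore}.

\begin{lemma}\label{L:explore}
Let $X$ be a random element whose value does not change when a point of $H$ is added to $\sP$, and let $u\ge0$ be a function of $X$. Then
\[
\P\big(\exists t:\ \nu(H_t)\ge u,\ \sP(H_t)=0\;\big|\;X\big)\le e^{-u}.
\]
\end{lemma}

\subsection{Heights}

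Fix a target $z\in\Z^d$ and let $\kappa=2\sqrt d$. The {\bf height} of a site $x$ is
\[
h(x)=\kappa(|z|-|x-z|).
\]
The function $h$ is $\kappa$-Lipschitz. Every $x\ne z$ has a neighbour $x'$ with $h(x')\ge h(x)+1$, obtained by reducing the coordinate of $x-z$ of largest absolute value. For $j\in\Z$ let
\[
\sigma_j=\inf\Big\{t\ge0:\max_{x\in\cI_t}h(x)\ge j\Big\},\qquad r_j=|z|-j/\kappa,
\]
and let $\cF_j$ be the $\sigma$-algebra generated by $(\cI_{t\wedge\sigma_j})_{t\ge0}$. Thus $\sigma_j=0$ for $j\le0$, and $r_j$ is the distance from $z$ that corresponds to height $j$.

For $j\ge1$ with $\sigma_j<\infty$, the {\bf pioneer} of level $j$ is the infected particle that jumps at time $\sigma_j$. The pioneer of level $0$ is the initial particle. At time $\sigma_j$ the pioneer has height in $[j,j+\kappa]$, and its subsequent displacement is a rate-$1$ walk independent of $\cF_j$.

If $G$ only contains pairs with $h(x)\ge j$, then all points of $H$ have $\iota(w)\ge\sigma_j$. By \eqref{E:add}, Lemma \ref{L:explore} may then be applied conditionally on $\cF_j$ and on the future path of the pioneer of level $j$.

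\subsection{Preliminary lemmas}

Set $\psi(L)=L$ if $d=1$, $\psi(L)=L^2/\log(1+L)$ if $d=2$, and $\psi(L)=L^2$ if $d\ge3$. Then $\psi(1)\ge1$, and for $K\ge1$, $L>0$ and $\mu\le1$,
\begin{equation}\label{E:psi}
K\psi(L)\le\psi(KL)\le K^2\psi(L),\qquad c\le\mu\,\psi(1/\chi_d(\mu))\le C.
\end{equation}

\begin{lemma}\label{L:standard}
Let $W$ be a rate-$1$ walk from $x$, and let $\cR(t)$ be the number of sites it visits by time $t$. For each $b\ge1$ there is $c_b=c(b,d)>0$ such that the following hold for $L\ge1$.
\begin{enumerate}[label=(\roman*)]
\item With probability at least $c_b$, $|W(s)-x|\le L/\kappa$ for all $s\le bL^2$.
\item If $|x-z|\ge bL$, then with probability at least $c_b$ we have $h(W(s))\ge h(x)-L$ for all $s\le L^2/2$, and $h(W(L^2/2))-h(x)\in[bL,(b+\kappa)L]$.
\item $\E[\cR(L^2)^2]\le C\psi(L)^2$ and $\P(\cR(L^2)\ge c\psi(L))\ge c$. The second bound also holds for $L<1$.
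\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the invariance principle for large $L$, and by prescribing all jumps for bounded $L$. For (iii), the classical estimate $\E\cR(L^2)\asymp\psi(L)$ holds, and $\E[\cR^2]\le2(\E\cR)^2$ by the strong Markov property. Now apply the Paley--Zygmund inequality. For $L<1$ use $\cR\ge1$.
\end{proof}

The next lemma bounds the density of paths that have stayed inside a shrinking ball. We will apply it to paths run backwards in time.

\begin{lemma}\label{L:hopf}
Let $b,p>0$ and let $W$ be a rate-$D$ walk from $x$, where $|x-z|\ge2\kappa Dp$. Then
\[
\P\big(h(W(s))>h(x)-b-s/p\ \text{ for all }s\ge0\big)\ge c\min\Big\{1,\frac b{1+Dp}\Big\}.
\]
\end{lemma}

\begin{proof}
Let $r=|x-z|$ and $g(y)=\sqrt{|y-z|^2+r^2}$. The function $g$ is $1$-Lipschitz and its Hessian is at most $1/r$. Take $\theta=\min\{1,1/(4\kappa Dp)\}$. Since $e^u\le1+u+u^2$ for $|u|\le1$, the generator of $W$ applied to $e^{\theta g}$ is at most
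\[
D\Big(\frac\theta{2r}+\theta^2\Big)e^{\theta g}\le\frac\theta{2\kappa p}e^{\theta g}.
\]
Hence $\exp\big(\theta[g(W(s))-g(x)-s/(2\kappa p)]\big)$ is a supermartingale. By convexity, $h(y)\le h(x)-u$ with $u\ge0$ implies $g(y)\ge g(x)+u/(2\kappa)$. So if the event in the lemma fails, the supermartingale reaches $e^{\theta b/(2\kappa)}$. This has probability at most $e^{-\theta b/(2\kappa)}$.
\end{proof}

\section{Bounds for a single step}\label{S:steps}

When we compute $\sW$-measures in this section, the history of the infection is held fixed, and we measure time from $\sigma_j$.

\subsection{Long steps}

Fix $A=100$. For integers $j\ge0$ and $L\ge1$, let $\cB(j,L)$ be the event that $\sigma_j<\infty$, that
\begin{equation}\label{E:past}
\sigma_j-\sigma_i\le AL(j-i)+A^2L^2\qquad\text{for all }i\le j,
\end{equation}
and that nevertheless $\sigma_{j+L}>\sigma_j+L^2$. This event belongs to $\cF_{j+L}$. Note that \eqref{E:past} for $i=0$ implies \eqref{E:past} for $i<0$.

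\begin{proposition}\label{P:long}
There is an integer $B=B(d)$ such that the following holds. If $r_j\ge C(1+D)L$ and $M=\mu\psi(L)$, then
\[
\P(\cB(j,L)\mid\cF_{j-BL})\le C\min\big\{M^{-5},\ \exp(-c\min\{L,M^{1/8}\})\big\}.
\]
\end{proposition}

\begin{proof}
We may assume that $K=\lfloor M^{1/4}\rfloor\ge4$. Write $\epsilon$ for any quantity bounded by $C\min\{K^{-20},e^{-c\min\{L,\sqrt K\}}\}$. We must show that the probability is at most $\epsilon$.

{\bf Step 1: many paths meet the pioneer.} Let $x_0+Y(t)$ be the position of the pioneer at time $t\ge0$, with $Y(0)=0$, and let $\beta=20\sqrt d$. For any $\theta>0$,
\[
\P\Big(\sup_{t\le2L^2/K}|Y(t)|>\beta L\Big)\le2d\exp\big(-20\theta L+2L^2(\cosh\theta-1)/K\big).
\]
The choice $\theta=L^{-1}\log K$ gives $L^2(\cosh\theta-1)\le K$, and so does the choice $\theta=\min\{1,\sqrt K/L\}$. Together they show that
\begin{equation}\label{E:confine}
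\P\Big(\sup_{t\le2L^2/K}|Y(t)|>\beta L\Big)\le\epsilon.
\end{equation}

Let $\bar D=\max\{1,D\}$ and define time {\bf slots} $[t_i,t_i+\delta]$ by
\[
t_i=\frac{iL^2}{\bar D},\qquad\delta=\frac{L^2}{K(1+D)},\qquad0\le i<N:=\lceil\bar D/K\rceil.
\]
All slots lie in $[0,2L^2/K]\subset[0,L^2/2]$. Let $\Gamma_i$ be the set of paths $w$ which meet the pioneer during slot $i$ and stay within $\beta L$ of $w(t_i)$ throughout that slot. Summing over $w(t_i)$ gives
\[
\sW(\Gamma_i)=\E\Big[\#\{Y(t_i+s)-W(s):s\le\delta\}\,;\ \sup_{s\le\delta}|W(s)|\le\beta L\ \Big|\ Y\Big],
\]
where $W$ is an independent rate-$D$ walk from $0$.

The difference $Y(t_i+s)-W(s)$ is a rate-$(1+D)$ walk. Cut it into $K$ pieces, each equivalent to a rate-$1$ walk run for time $L^2/K^2$. By Lemma \ref{L:standard}(iii) and \eqref{E:psi}, its range is at least $c\psi(L)/K^2$ outside an event of probability $e^{-cK}$. By \eqref{E:confine}, the constraint on $W$ fails with probability at most $\epsilon$. Let $\pi_i(Y)$ be the conditional probability that either of these two events fails. By Markov's inequality, $N^{-1}\sum_i\pi_i\le1/2$ with probability at least $1-\epsilon$. Hence with probability at least $1-\epsilon$ given $\cF_j$,
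\begin{equation}\label{E:good}
\sup_{t\le2L^2/K}|Y(t)|\le\beta L\qquad\text{and}\qquad\sum_{i<N}\sW(\Gamma_i)\ge\frac{c\bar D\psi(L)}{K^3}.
\end{equation}

{\bf Step 2: enough of these paths are infected near height $j$.} Assume \eqref{E:past} and \eqref{E:good}. During slot $i$, a path in $\Gamma_i$ stays within $3\beta L$ of $x_0$. Its height is then in $[j-B_0L,j+B_0L]$, where $B_0=\lceil\kappa+3\kappa\beta\rceil$. Set $B=B_0+2$ and $j'=j-BL$.

Suppose a site of height $y$ is infected at a time $t<0$. Then $y<j$, and \eqref{E:past} with $i=\lfloor y\rfloor$ gives $y<j+2AL+t/(AL)$. Call $w\in\Gamma_i$ {\bf safe} if
\[
h(w(t))\ge\min\big\{j',\ j+2AL+t/(AL)\big\}\qquad\text{for all }t\le t_i+\delta.
\]
If a safe path is below height $j'$ at such a time $t$, then $t<0$ and the path is higher than all infected sites. So a safe path first meets the infection at height at least $j'$, and it does so by time $L^2/2$.

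We claim there are disjoint sets $\Gamma_i'\subset\Gamma_i$ of safe paths with
\begin{equation}\label{E:safe}
\sW(\Gamma_i')\ge c\,\sW(\Gamma_i)/\bar D.
\end{equation}
We define $\Gamma_i'$ by a condition on the path before time $t_i$. Given $w(t_i)$, this part is a rate-$D$ walk independent of membership in $\Gamma_i$. The lemmas below are applied at heights at most $j+CL$, so their hypotheses follow from $r_j\ge C(1+D)L$.

If $D\le1$, there is one slot and $t_0=0$. Ask that the backward path stay within $L/\kappa$ of $w(0)$ for time $s_1=A(2A+B)L^2$, and then satisfy the event of Lemma \ref{L:hopf} with $b=L$ and $p=AL$. This has probability at least $c$. The height is at least $j'+L$ for $t\in[-s_1,0]$. For $t<-s_1$ it exceeds $j'+(t+s_1)/(AL)=j+2AL+t/(AL)$. So the path is safe.

If $D>1$, let $t_i'=t_i-L^2/(2D)$. Ask that, going backwards from $t_i$ to $t_i'$, the path climb as in Lemma \ref{L:standard}(ii) with $b=2A+2B_0+2$. Ask that it then satisfy the event of Lemma \ref{L:hopf} with $b=L$ and $p=AL$. This has probability at least $c/D$. The height is at least $j'$ on $[t_i',t_i]$. Since $t_i'\le L^2$, we also have
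\[
h(w(t))>j+(2A+B_0)L+t/(AL)\qquad\text{for }t\le t_i'.
\]
So the path is safe. Moreover it is above height $j+B_0L$ during $[0,t_i']$, an interval which contains all earlier slots. It therefore belongs to no $\Gamma_k$ with $k<i$, and the sets $\Gamma_i'$ are disjoint. This proves \eqref{E:safe}.

{\bf Step 3: one of them advances.} Let $G$ be the set of $(x,Z)$ such that
\[
h(x)\ge j'\qquad\text{and}\qquad\max_{s\le L^2/2}h(x+Z(s))\ge j+L.
\]
By Lemma \ref{L:standard}(ii), for each $x$ with $h(x)\ge j'$ the second condition has probability at least $c$. So on \eqref{E:past} and \eqref{E:good},
\[
\nu(H_{\sigma_j+L^2/2})\ge c\mu\psi(L)/K^3\ge cK.
\]
On $\cB(j,L)$ this set contains no point of $\sP$, since such a particle would reach height $j+L$ by time $\sigma_j+L^2$. Lemma \ref{L:explore}, applied conditionally on $\cF_{j'}$, now gives $\P(\cB(j,L)\mid\cF_{j'})\le\epsilon+e^{-cK}$.
\end{proof}

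\subsection{Short steps}

At high density a typical level is crossed in much less than unit time, and we need a second estimate. Let $p_0=0$, and for $j\ge1$ let
\[
p_j=\max_{0\le i<j}\frac{\sigma_j-\sigma_i}{j-i}.
\]

\begin{proposition}\label{P:short}
Let $\mu\ge1$ and $r_j\ge C(1+D\mu)$. On $\{\sigma_j<\infty\}$,
\[
\E\big[\min\{\sigma_{j+1}-\sigma_j,1\}^2\;\big|\;\cF_j\big]\le C\big(p_j/\mu+\mu^{-2}\big).
\]
\end{proposition}

\begin{proof}
Let $p=\max\{p_j,1/\mu\}$. We may assume $p\le\mu$, since otherwise the bound is trivial. Let $x$ be the site of the pioneer at time $0$, and let $E$ be the standard exponential time for which it stays there. At a time $-s<0$, all infected sites have height less than $j+1-s/p$.

Let $0<u\le\min\{E,p\}$. We claim that the paths which first meet the infection by time $u$, and at height at least $j$, have $\sW$-measure at least $cu/p$.

If $Dp\le1$, consider paths which sit at $x$ during $[-2p,0]$ and have height greater than $j-1-(s-2p)/p=j+1-s/p$ at each time $-s<-2p$. They first meet the infection at time $0$. By Lemma \ref{L:hopf} they have measure at least $c$.

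If $Dp>1$, let $x'$ be a neighbour of $x$ with $h(x')\ge h(x)+1$. Consider paths which jump from $x'$ to $x$ at some time $t\in(0,u)$, and which have height greater than $h(x)+\frac12-s/(4p)$ at time $t-s$ for all $s>0$. For $s\le2p$ this height exceeds $h(x)\ge j$, so in particular each path is counted for only one $t$. For $s>2p$ it exceeds $j+2-s/p$, which is above all infected sites at time $t-s$. Under $\sW$, jumps from $x'$ to $x$ have intensity $D/(2d)$. By Lemma \ref{L:hopf} these paths have measure at least $\frac{Du}{2d}\cdot\frac c{Dp}$. This proves the claim.

Fix $t\in(0,1]$, and let $G$ consist of the pairs $(y,Z)$ with $h(y)\ge j$ and $\max_{s\le t/2}h(y+Z(s))\ge j+1$. For each $y$ with $h(y)\ge j$, the second condition has probability at least $ct$. The claim with $u=\min\{E,t/2,p\}$ gives $\nu(H_{\sigma_j+t/2})\ge c\mu tu/p$. Applying Lemma \ref{L:explore} conditionally on $\cF_j$ and $E$, and then averaging over $E$, we get
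\[
\P(\sigma_{j+1}-\sigma_j>t\mid\cF_j)\le\frac{Cp}{\mu t}+e^{-c\mu t^2/p}+e^{-c\mu t}.
\]
Multiplying by $2t$ and integrating over $(0,1)$ gives the bound $C(p/\mu+\mu^{-2})$.
\end{proof}

\section{Linear growth}\label{S:linear}

Let $n$ be large. Let $\Lambda$ be the power of $2$ in $[\log^{10}n,2\log^{10}n)$, and set
\[
m=\Lambda^9,\qquad\rho=m^{d+1}.
\]
An event holds {\bf with overwhelming probability} if its complement has probability $O(n^{-k})$ for every $k$. Let $\tau^*(z)=\tau^*_n(z)$ be the first time that an infected particle is in $\B(z,m)$.

\subsection{Combining the steps}

\begin{proposition}\label{P:lip}
With overwhelming probability, for all $y,z\in\B(0,n^2)$,
\[
\tau^*(z)\le\tau^*(y)+C(|y-z|+m)/\phi.
\]
\end{proposition}

If $|z|\le m$ then $\tau^*(z)=0$, so fix $z$ with $m<|z|\le n^2$. Let $J=\lfloor\kappa(|z|-m)\rfloor$. For $j\le J$ we have $r_j\ge m$, so Propositions \ref{P:long} and \ref{P:short} apply to all such $j\ge0$ and all $L\le\Lambda$.

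Let $\ell\ge1$ be the smallest power of $2$ with $\mu\psi(\ell)\ge1$. Then $\ell=1$ for $\mu\ge1$, and $\ell\le C/\phi$ for $\mu\le1$ by \eqref{E:psi}. Let $\mu_0=\mu_0(d)\ge1$ be a constant to be chosen below.

Put $j_0=0$. Given $j_k\le J$, let $L_k$ be the smallest $L\in\{\ell,2\ell,4\ell,\dots,\Lambda\}$ such that $\sigma_{j_k+L}\le\sigma_{j_k}+L^2$, and put $j_{k+1}=j_k+L_k$. Stop if there is no such $L$ or if $j_k>J$. We call the real interval $[j_k,j_{k+1})$ the $k$th {\bf step}. The event that $j$ is one of the $j_k$ belongs to $\cF_j$.

Define $f$ to be $0$ outside the steps, and on the $k$th step set
\[
f=\begin{cases}\sigma_{j_k+1}-\sigma_{j_k}&\text{if }\mu>\mu_0\text{ and }L_k=1,\\ L_k&\text{otherwise.}\end{cases}
\]
In both cases $f\le L_k$ on the step, and $\sigma_{j_{k+1}}-\sigma_{j_k}\le\int_{j_k}^{j_{k+1}}f$. Define the one-sided maximal function
\[
\cM f(x)=\sup_{y<x}\frac1{x-y}\int_y^xf,\qquad\text{and set}\qquad q_k=\cM f(j_k).
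\]
The Hardy--Littlewood inequality \cite{HL30} states that $\|\cM g\|_2\le2\|g\|_2$ for all $g\ge0$.

\begin{lemma}\label{L:max}
For each $k$ such that $j_k$ is defined:
\begin{enumerate}[label=(\roman*)]
\item $\sigma_{j_k}-\sigma_i\le2q_k(j_k-i)+2q_k^2$ for $0\le i<j_k$;
\item $\cM f\ge q_k/2$ on $[j_k,j_k+\max\{1,q_k\}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $i$ lie in step $k'$. Then
\[
\sigma_{j_k}-\sigma_i\le\int_{j_{k'}}^{j_k}f\le q_k(j_k-i+L_{k'}).
\]
If $L_{k'}\le j_k-i$ we are done. Otherwise $L_{k'}\ge2$, so $f=L_{k'}$ on step $k'$. The integral is then at least $L_{k'}^2$ and at most $2q_kL_{k'}$, so $L_{k'}\le2q_k$, which gives (i).

For (ii) we may assume $q_k>0$. The average of $f$ over $[y,j_k]$ is monotone in $y$ on each step, so the supremum defining $q_k$ is attained at the left endpoint $y$ of a step. Some step in $[y,j_k)$ has $f\ge q_k$, and so has length at least $\max\{1,q_k\}$. Extending $[y,j_k]$ to the right by this amount at most doubles its length.
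\end{proof}

\begin{proof}[Proof of Proposition \ref{P:lip}]
Call the intervals $[im,(i+1)m)$, $i\in\Z$, {\bf windows}. We first check that the following hold with overwhelming probability, uniformly in $z$.
\begin{enumerate}[label=(\alph*)]
\item No event $\cB(j,\Lambda)$ with $0\le j\le J$ occurs.
\item For each window $I$ and each $L\in\{\ell,2\ell,4\ell,\dots,\Lambda\}$, the number of $j\in\ell\Z\cap I\cap[0,J]$ for which $\cB(j,L)$ occurs is at most
\[
Cm\ell^{-1}(\mu\psi(L))^{-5}+C\Lambda\sqrt m\log n.
\]
\item If $\mu>\mu_0$, then for each window $I$, with sums over $j_k\in I\cap[0,J]$,
\[
\sum\min\{\sigma_{j_k+1}-\sigma_{j_k},1\}^2\le C\sum\big(p_{j_k}/\mu+\mu^{-2}\big)+\sqrt m\log n.
\]
\end{enumerate}
Statement (a) follows from the second bound in Proposition \ref{P:long}, since $\psi(\Lambda)\ge\Lambda\ge\log^{10}n$. For (b), the variables ${\bf 1}_{\cB(j,L)}-\P(\cB(j,L)\mid\cF_{j-BL})$ are martingale differences along each residue class of $j$ modulo $(B+1)L$. Apply Azuma's inequality to each class and use the first bound in Proposition \ref{P:long}. Statement (c) follows from Azuma's inequality and Proposition \ref{P:short}.

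The rest of the proof is deterministic. By Lemma \ref{L:max}(i),
\begin{equation}\label{E:implies}
AL\ge2q_k\quad\Longrightarrow\quad\text{\eqref{E:past} holds with }j=j_k.
\end{equation}
Since $f\le\Lambda$, we always have $q_k\le\Lambda$. So by (a) the length $L_k$ exists whenever $j_k\le J$, and the steps cover $[0,J+1)$.

Let $V$ be the maximum of $m^{-1}\int_If^2$ over all windows; it is finite. Fix a window $I$, and let $I^-$ be the window before it. The average of $f$ over any interval of length at least $m$ is at most $3\sqrt V$. Hence $\cM f\le\cM(f{\bf 1}_{I^-\cup I})+3\sqrt V$ on $I$, and the maximal inequality gives
\begin{equation}\label{E:HL}
\int_I(\cM f)^2\le34\,mV.
\end{equation}
We bound $\int_If^2$ by dividing the steps into three classes.

{\bf Steps with $L_k>\ell$ and $AL_k<4q_k$.} Here $L_k\le q_k$, so Lemma \ref{L:max}(ii) gives $f\le8\cM f/A$ on the step. By \eqref{E:HL} and the choice $A=100$, these steps contribute at most $mV/4$.

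{\bf Steps with $L_k>\ell$ and $AL_k\ge4q_k$.} By \eqref{E:implies} and the minimality of $L_k$, the event $\cB(j_k,L_k/2)$ occurs. Such a step contributes at most $L_k^3$, and if it meets $I$ then $j_k\in\ell\Z\cap(I^-\cup I)$. By (b) and the bound $\psi(L)\ge(L/\ell)\psi(\ell)$, the total contribution is at most
\[
Cm\ell^2(\mu\psi(\ell))^{-5}+C\Lambda^4\sqrt m\log n\le Cm\phi^{-2}+o(m).
\]
Here we used $\ell\le C/\phi$ and $\mu\psi(\ell)\ge1$ when $\mu\le1$, and $\ell=1$ when $\mu\ge1$.

{\bf Steps with $L_k=\ell$.} If $\mu\le\mu_0$, these contribute at most $m\ell^2\le Cm\phi^{-2}$. If $\mu>\mu_0$, their contribution is at most the left side of (c). By Lemma \ref{L:max}, $p_{j_k}\le2q_k+2q_k^2$, and $q_k\le2\cM f$ on $[j_k,j_k+1]$. So by \eqref{E:HL} and the Cauchy--Schwarz inequality, the contribution is at most
\[
C_1m\Big(\frac{\sqrt V}\mu+\frac V\mu+\frac1{\mu^2}\Big)+o(m),
\]
where $C_1\ge1$ does not depend on $\mu_0$. Taking $\mu_0=8C_1$, this is at most $mV/4+Cm\phi^{-2}+o(m)$.

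Adding the three bounds and maximizing over $I$ gives $V\le V/2+C\phi^{-2}+o(1)$. So $V\le C\phi^{-2}$ for large $n$, and for $0\le i\le J$,
\[
\sigma_{J+1}-\sigma_i\le\int_{i-\Lambda}^{J+1+\Lambda}f\le C(J+1-i+m)/\phi.
\]
Now $\tau^*(z)\le\sigma_{J+1}$. At time $\tau^*(y)$ some infected particle is within distance $|y-z|+m$ of $z$. Hence $\sigma_i\le\tau^*(y)$ for some $0\le i\le J$ with $J+1-i\le\kappa|y-z|+2$. A union bound over $z$ completes the proof.
\end{proof}

\subsection{Infection spread behind the front}\label{SS:behind}

We now show that soon after time $\tau^*(x)$ no susceptible particle can be at $x$.

\begin{proposition}\label{P:clear}
Almost surely, for all large $n$ and all $x\in\B(0,n)$, we have $\tau(x)\le\tau^*(x)+3\rho^2$, and no susceptible particle is at $x$ during $[\tau^*(x)+3\rho^2,n^2]$.
\end{proposition}

\begin{proof}
Call a path $\omega$ {\bf regular} if
\[
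|\omega(t)-\omega(s)|\le(1+\sqrt{t-s})\log^2n\qquad\text{for }0\le s\le t\le2n^2.
\]
By standard tail bounds, with overwhelming probability the initial particle has a regular path, and both $w$ and $Z$ are regular for every point of $\sP$ such that $w$ visits $\B(0,n^3)$ during $[0,n^2]$. By Theorem \ref{T:upper}, almost surely $R_{n^2}\le n^3$ for large $n$, so these points include all particles infected by time $n^2$. By the Borel--Cantelli lemma we may assume all this, as well as the conclusion of Proposition \ref{P:lip}.

{\bf Step 1: there are many infected particles.} Call $(x,s)$ {\bf crowded} if, for each $x'\in\B(x,\rho\log^3n)$, the ball $\B(x',\rho)$ contains at least $c(\rho/m)^d$ infected particles at time $s$. We claim that $(x,s)$ is crowded whenever
\begin{equation}\label{E:crowded}
|x|\le n^2/2,\qquad s\le n^2,\qquad\rho^{3/2}\le s-\tau^*(x)\le2\rho^{3/2}.
\end{equation}
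For each $y\in(3m\Z^d)\cap\B(x',\rho/2)$, choose an infected particle $a_y$ which is in $\B(y,m)$ at time $\tau^*(y)$. Proposition \ref{P:lip} gives $0\le s-\tau^*(y)\le3\rho^{3/2}$. So by regularity $a_y$ is in $\B(x',\rho)$ at time $s$.

These particles are distinct. Indeed, if $a_y=a_{y'}$ with $u=|y-y'|\ge3m$, then this particle moves a distance at least $u/3$ in time at most $Cu/\phi$. For large $n$ this contradicts regularity, which proves the claim.

{\bf Step 2: they meet any given path.} Condition on the process up to time $s$, and suppose $(x,s)$ is crowded. Let $w$ be a fixed path which stays in $\B(x,\rho\log^3n)$ during $[s,s+\rho^2]$. For each particle $a$ infected by time $s$, let $T_a$ be the time it spends at the position of $w$ during this interval. We argue as in \cite[Section 3.3]{DS21}.

By the local limit theorem, $\sum_a\P(\oa(t)=w(t))\ge cm^{-d}$ for $t-s\in[\rho^2/2,\rho^2]$. Hence $\sum_a\E T_a\ge c\rho^2m^{-d}$. Transition probabilities over time $u$ are at most $C(1+u)^{-1/2}$, so the strong Markov property gives $\E T_a\le C\rho\,\P(a\text{ meets }w)$. The meeting probabilities therefore sum to at least $c\rho m^{-d}=cm$. By independence, $w$ avoids all these particles with probability at most $e^{-cm}$.

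Apply this at each integer time $s\le n^2$ to each constant path $w\equiv x\in\B(0,n^2)$. Apply it also to the future path $w$ of each susceptible particle in $\B(0,n^2)$, which is conditionally independent of the paths of the particles already infected. The expected number of paths considered is polynomial in $n$. So almost surely for large $n$, each of them meets an infected particle by time $s+\rho^2$, provided that $(w(s),s)$ is crowded and $w$ is regular.

{\bf Step 3: conclusion.} Let $|x|\le n$. Then $\tau^*(x)=O(n)$ by Proposition \ref{P:lip} with $y=0$. Taking the constant path and $s=\lceil\tau^*(x)+\rho^{3/2}\rceil$ gives the bound on $\tau(x)$.

Suppose a particle with path $w$ is susceptible and at $x$ at a time $t\in[\tau^*(x)+3\rho^2,n^2]$. By regularity, $w$ stays in $\B(0,n^2/2)$ during $[0,t]$. Let $g(s)=s-\tau^*(w(s))$, so that $g(0)\le0$ and $g(t)\ge3\rho^2$. Regularity and Proposition \ref{P:lip} give
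\[
g(s')-g(s)\le2(s'-s)+\rho\qquad\text{for }0\le s\le s'\le t.
\]
So the first integer $s$ with $g(s)\ge\rho^{3/2}$ satisfies $g(s)\le2\rho^{3/2}$ and $s+\rho^2\le t$. By \eqref{E:crowded} the pair $(w(s),s)$ is crowded, so the particle is infected by time $t$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorems \ref{T:main} and \ref{T:local}}

Let $n$ be large and $|x|,|y|\le n$. For $t>n^2$, apply Propositions \ref{P:lip} and \ref{P:clear} with $n'=\lceil\sqrt t\,\rceil$ in place of $n$. Since $\tau^*_{n'}(x)=O(n')$, they show that no susceptible particle is at $x$ at time $t$. Combining this with the same propositions for $n$, and using $\tau^*(y)\le\tau(y)$, we get
\[
\tau^+(x)\le\tau^*(x)+3\rho^2\le\tau(y)+C|x-y|/\phi+Cm/\phi+3\rho^2.
\]
The last two terms are at most $(\log n)^C$ for large $n$, which proves Theorem \ref{T:local}.

Finally, take $y=0$, $\gamma=\phi/(2C_d)$ and $n=\lceil\gamma t\rceil$ in Theorem \ref{T:local}. For large $t$ we obtain $\tau^+(x)<t$ for all $|x|\le\gamma t$, which is Theorem \ref{T:main}. \qed

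\section{Upper bounds on the speed}\label{S:upper}

We use the Mecke equation \cite[Theorem 4.1]{LP17}: for measurable $F\ge0$,
\[
\E\sum_{a\in\sP}F(a,\sP)=\E\int F(a,\sP+\delta_a)\,\nu(da).
\]

\subsection{Dimensions $d\ge2$}\label{SS:chains}

Fix $\theta,\lambda>0$ with $\lambda\ge\cosh(2\theta)-1$. Give a space-time point $(x,t)$ the weight $e^{\theta x_1-\lambda t}$, where $x_1$ is the first coordinate. Let $e_a$ be the weight of the point at which particle $a$ is infected. We claim that
\begin{equation}\label{E:criterion}
\E\sum_ae_a<\infty\quad\Longrightarrow\quad\limsup_{t\to\infty}R_t/t\le\sqrt d\,\lambda/\theta\quad\text{almost surely.}
\end{equation}
Indeed, $e^{2\theta Z_1(s)-\lambda s}$ is a supermartingale, so $\E\sup_se^{\theta Z_1(s)-\lambda s}\le2$. Since $e_a$ does not depend on the walk $Z$ of particle $a$, the weights of all points visited by infected particles are then almost surely bounded. The claim follows by symmetry of the coordinate directions.

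Let $\bar\mu=\mu(1+D)$. We verify the hypothesis of \eqref{E:criterion} in two ways. In each case we assign generations to the infected particles, with the initial particle forming generation $0$, and write $P_k$ for the expected sum of $e_a$ over generation $k$.

{\bf Case 1: $\bar\mu$ is at most a small constant.} Take $\theta\le1/3$ and $\lambda=8\theta^2$. Let the parent of a newly infected particle be the earliest infected particle at its site, with ties broken in favour of the initial particle and then by $U$. This defines the generations. A child is infected at the first time, from its parent's infection onwards, at which the two meet. Removing the child changes neither the generation nor the trajectory of the parent. So the Mecke equation gives $P_{k+1}\le\Phi P_k$, where
\[
\Phi=\mu\,\E\int e^{\theta Z_1(\varsigma)-\lambda\varsigma}{\bf 1}_{\varsigma<\infty}\,\sW(dw),\qquad\varsigma=\inf\{s\ge0:w(s)=Z(s)\}.
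\]
As in Section \ref{S:steps}, $\sW(\varsigma\le t)$ is the expected range of $Z-W$ up to time $t$ given $Z$, where $W$ is an independent rate-$D$ walk. Doob's inequality gives $\E\sup_{s\le i/\lambda}e^{2\theta Z_1(s)}\le4e^{i/2}$. Split according to $\lambda\varsigma\in[i-1,i)$, and use the Cauchy--Schwarz inequality, Lemma \ref{L:standard}(iii) and \eqref{E:psi}. This gives
\[
\Phi\le C\mu\sum_{i\ge1}e^{-i}e^{i/4}\,\psi\big(\sqrt{(1+D)i/\lambda}\big)\le C\bar\mu\,\psi(1/\theta).
\]
By \eqref{E:psi}, $\Phi\le1/2$ if $\theta$ is a large constant times $\chi_d(\bar\mu)$. This choice satisfies $\theta\le1/3$ when $\bar\mu\le c_1(d)$. Then \eqref{E:criterion} bounds the speed by $C\chi_d(\bar\mu)$.

{\bf Case 2: $\bar\mu>c_1$.} Take $\theta=1$ and $\lambda\ge2e$. An {\bf arrival} is a space-time point to which an infected particle jumps, and it has the generation of that particle. We also count $(0,0)$ as an arrival of generation $0$. Attribute each infection to the latest arrival at its site, and give the new particle a generation one higher than that arrival. Let $Q_k$ be the expected total weight of the arrivals of generation $k$.

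Under $\sW$, the paths at a given site at a given time have mass $1$, and further paths enter the site at rate $D$. Therefore, by the Mecke equation,
\[
P_{k+1}\le\mu\Big(1+\frac D\lambda\Big)Q_k,\qquad Q_k\le{\bf 1}_{k=0}+P_k\sum_{i\ge1}\Big(\frac e{1+\lambda}\Big)^i\le{\bf 1}_{k=0}+\frac{2e}\lambda P_k.
\]
So $\sum_kP_k<\infty$ for $\lambda=C(1+\mu+\sqrt{\mu D})$. Since $\bar\mu>c_1$ and $d\ge2$, this value is at most $C(\mu+\chi_d(\bar\mu))$. This completes the proof of Theorem \ref{T:upper} for $d\ge2$.

\subsection{Dimension $d=1$}

Here we need a bound that does not involve $D$. We first compare $R_t$ with the number $N_t$ of infected particles, using only that each new particle appears at the site of an existing one.

\begin{lemma}\label{L:mass}
Let $d=1$ and $\alpha>0$. Almost surely, $\sup_t(R_t-N_t/\alpha-60\alpha t)<\infty$.
\end{lemma}

\begin{proof}
By symmetry we only consider displacements to the right. Sums and maxima over $a$ run over the infected particles, and simultaneous infections are treated one at a time. We use that a nonnegative local supermartingale is almost surely bounded.

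If $\alpha\le1$, then $2^{-N_t}e^{-\alpha^2t}\sum_ae^{\alpha\oa(t)}$ is a local supermartingale, because one infection at most doubles the sum. Since $N_t$ is nondecreasing, the lemma follows.

If $\alpha>1$, define
\[
b_t=\max_{s\le t}\big(\max_a\oa(s)+4(t-s)\big),\qquad\eta_t=\sum_ae^{\oa(t)-b_t},\qquad F_t=\exp\Big(b_t+\frac{\eta_t-N_t}\alpha\Big).
\]
Infections and jumps to the left do not increase $F$. Between jumps, $\log F$ has derivative $4-4\eta/\alpha$.

Suppose a particle at $x$ jumps to the right, and let $y=e^{x-b}\le1$. Then $b$ increases by $\delta=(x+1-b)^+\le1$, and $\eta$ becomes $e^{-\delta}(\eta+(e-1)y)\le\eta-\delta\eta/2+2y$. So $\log F$ increases by at most
\[
\delta\Big(1-\frac\eta{2\alpha}\Big)+\frac{2y}\alpha.
\]
If $\delta=0$ or $\eta\ge2\alpha$, then $F$ is multiplied by at most $1+7y/\alpha$. In the remaining case $y>1/e$ and $\eta<2\alpha$. There are then at most $2e\alpha$ such particles, and each jump multiplies $F$ by at most $e^3$. As jumps to the right have rate $1/2$, the drift of $F$ is at most
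\[
\Big(4-\frac{4\eta}\alpha+\frac{7\eta}{2\alpha}+e^4\alpha\Big)F\le60\alpha F.
\]
So $e^{-60\alpha t}F_t$ is a local supermartingale. Since $\eta_t\ge0$ and $b_t$ is at least the running maximum of the infected positions, the lemma follows.
\end{proof}

By the Borel--Cantelli lemma, for all but finitely many $x$, every path of $\sP$ starting at $x$ moves less than $|x|/2$ up to time $|x|/\mu$. So for large $t$ and all $r\ge\mu t$, each path which visits $[-r,r]$ during $[0,t]$ starts in $[-2r,2r]$. The law of large numbers then gives $N_t\le5\mu\max\{R_t,\mu t\}$ for large $t$. Lemma \ref{L:mass} with $\alpha=10\mu$ yields
\[
R_t\le\tfrac12\max\{R_t,\mu t\}+600\mu t+O(1).
\]
Hence $\limsup R_t/t\le1200\mu$, which completes the proof of Theorem \ref{T:upper}. \qed

\subsection{Proof of Corollary \ref{C:sharp}}

If $d=1$ or $D\le1+\mu$, the bound in Theorem \ref{T:upper} is at most $C\phi$. Given Theorem \ref{T:main}, it remains to check that $\gamma^*\le\limsup R_t/t$ almost surely. Fix rationals $0<u<u'$. Almost surely, for every large integer $t$, some path of $\sP$ stays in $\{ut<|x|<u't\}$ throughout $[0,t]$. If $u>\limsup R_t/t$, then for large $t$ this particle is susceptible at time $t$, and so $\gamma^*\le u'$. \qed

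\section{Proof of Lemma \ref{L:explore}}\label{S:explore}

Order $H$ lexicographically by $(\iota(w),U)$, and let the {\bf rank} $\rk(a)$ of $a\in H$ be the $\nu$-measure of the set of its predecessors in $H$. Only finitely many sites are infected up to time $t$, so $\nu(H_t)<\infty$. Since $U$ is uniform, $\rk$ maps $\nu|_H$ to Lebesgue measure on $[0,\nu(H))$.

Let $\rk_*$ be the rank of the first point of $\sP\cap H$, with $\rk_*=\infty$ if there is none. Fix an event $\cE$ determined by $X$, and set
\[
F(u)=\P\big(\cE,\ \rk_*>u,\ \nu(H)>u\big).
\]
By \eqref{E:add}, adding a point $a$ to $\sP$ changes neither whether $a\in H$ nor its set of predecessors. If $a\in H$, it does not change $X$ either. So for $0\le u<u'$ the Mecke equation gives
\begin{align*}
\P(\cE,\ u<\rk_*\le u')&=\E\int_H{\bf 1}\big(\cE,\ u<\rk(a)\le u',\ \text{no point of }\sP\cap H\text{ precedes }a\big)\,\nu(da)\\
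&=\int_u^{u'}F(s)\,ds.
\end{align*}
When $\rk_*$ is finite it is at most $\nu(H)$, so the left side is at most $F(u)-F(u')$. Since $F$ is nonincreasing, we obtain $(1+u'-u)F(u')\le F(u)$. Iterating over a fine partition of $[0,u]$ gives $F(u)\le e^{-u}\P(\cE)$.

If $\nu(H_t)>u$ and $\sP(H_t)=0$ for some $t$, then $\rk_*>u$ and $\nu(H)>u$. This proves the lemma for constant $u$ with the strict inequality $\nu(H_t)>u$. The general case follows by approximating $u$ strictly from below by functions of $X$ taking countably many values. \qed

\end{document}
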